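\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Existence for supercritical pseudo-relativistic NLS]
{On the existence theorem for critical and supercritical pseudo-relativistic nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Choi, Hong and Seok that the equation
\[
\left(\sqrt{-c^2\Delta+m^2c^4}-mc^2\right)u+\mu u=|u|^{p-1}u\quad\textrm{in}~\R^n~(n\geq2)
\]
has a nontrivial bounded radial solution when $\frac{n+1}{n-1}\leq p<\frac{n+2}{n-2}$ and $mc^2/\mu$ is large. We cut off the nonlinearity, minimize, and remove the cut-off by one application of a linear estimate that comes from a partial fraction identity. Neither the non-degeneracy of the non-relativistic ground state nor a Fourier multiplier theorem is needed. The proof also gives a positive solution and an explicit threshold for $mc^2/\mu$.
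\end{abstract}
\maketitle

\section{Introduction}

Let $m>0$ be the mass of a particle and $c>0$ the speed of light. We are concerned with standing waves of the pseudo-relativistic nonlinear Schr\"odinger equation (NLS)
\[
i\partial_t\psi=\left(\sqrt{-c^2\Delta+m^2c^4}-mc^2\right)\psi-|\psi|^{p-1}\psi\quad\textrm{in}~\R\times\R^n,
\]
in which the square root is defined by the Fourier transform. The profile of a standing wave $\psi=e^{i\mu t}u(x)$ with $\mu>0$ satisfies
\begin{equation}\label{main}
\left(\sqrt{-c^2\Delta+m^2c^4}-mc^2\right)u+\mu u=|u|^{p-1}u.
\end{equation}
Two critical exponents are attached to this equation. The operator has order one, which singles out the $H^{1/2}$-critical exponent $\frac{n+1}{n-1}$. As $c\to\infty$, however, its symbol tends to that of $-\frac1{2m}\Delta+\mu$, which singles out the $H^1$-critical exponent $\frac{n+2}{n-2}$. The latter is read as $\infty$ when $n=2$.

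Below the first exponent, solutions are found by variational methods \cite{CN,CS}. Choi, Hong and Seok \cite{CHS} studied the remaining range. They showed that zero is the only solution in $H^{1/2}\cap L^\infty$ if $p\geq\frac{n+2}{n-2}$, or if $p\geq\frac{n+1}{n-1}$ and $mc^2\leq\mu$. Their main result \cite[Theorem 1.2]{CHS} is that between the two exponents a nontrivial solution does exist once $mc^2/\mu$ is large. Our purpose is to give a simpler proof of that result, in the following form. The subscript $r$ indicates real-valued radial functions.

\begin{thm}[Existence]\label{existence}
Let $n\geq2$ and $1<p<\frac{n+2}{n-2}$. There is an explicit constant $\kappa_0=\kappa_0(n,p)\geq1$, given in \eqref{constants}, such that \eqref{main} has a positive solution in $H_r^1(\R^n)\cap L^\infty(\R^n)$ whenever
\[
mc^2\geq\kappa_0\mu.
\]
\end{thm}

The proof in \cite{CHS} is a contraction argument around the ground state $u_\infty$ of $-\Delta u+u=u^p$, and it rests on two substantial ingredients. One is the non-degeneracy of $u_\infty$, a deep fact tied to Kwong's uniqueness theorem \cite{Kw}. The other is a family of $L^q$-estimates, uniform in $c$, obtained from the H\"ormander-Mikhlin theorem and inductive bounds on derivatives of symbols. The same scheme is used on bounded domains in \cite{CHS2}, and for other fractional powers by Secchi \cite{Se}. A variational construction by local minimization at fixed mass appears in \cite{BGV,HJ}, but it requires $p<1+\frac4n$. We know of no earlier proof for the whole range that avoids non-degeneracy.

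We proceed by cutting off the nonlinearity, an approach that is set aside as unsuitable in the introduction of \cite{CHS}. With the normalization $m=\frac12$, $\mu=1$ of that paper, \eqref{main} becomes
\begin{equation}\label{reduced}
P_c(D)u=|u|^{p-1}u,\qquad P_c(\xi):=\sqrt{c^2|\xi|^2+\frac{c^4}{4}}-\frac{c^2}{2}+1.
\end{equation}
If the right-hand side is replaced by $\min\{u_+,T\}^p$, the problem is subcritical and can be treated by direct minimization. What has to be shown is that the minimizer stays below $T$. This is done with the following estimate.

\begin{thm}[Uniform $L^\infty$-estimate]\label{linear}
Let $n\geq2$, $\frac n2<q<\infty$ and $c\geq2$. Then $P_c(D)^{-1}$ is the convolution with a positive function of integral one, and for $f\in L^q\cap L^\infty$,
\begin{equation}\label{key}
\|P_c(D)^{-1}f\|_{L^\infty}\leq A_q\|f\|_{L^q}+\frac{1}{c^2-1}\|f\|_{L^\infty},
\end{equation}
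where $A_q:=\int_0^\infty e^{-t/2}(4\pi t)^{-\frac{n}{2q}}\,dt<\infty$.
\end{thm}

The inverse of a first-order operator maps $L^q$ to $L^\infty$ only for $q>n$. Theorem \ref{linear} recovers the second-order range $q>\frac n2$ at the price of a small multiple of $\|f\|_{L^\infty}$, which is exactly the norm controlled by the cut-off. It bounds the minimizer by $C(T^\theta+c^{-2}T^p)$, where $\theta<1$ because $p<\frac{n+2}{n-2}$. Choosing first $T$ and then $c$ large finishes the proof, without any iteration. Apart from elementary functional analysis, we use only the subordination formula \eqref{subordination}, the Sobolev inequality and Strauss's radial compactness lemma. The limit equation plays no role.

\begin{rem}
Truncation followed by an $L^\infty$-bound is a classical way to treat supercritical problems with a small parameter; see Rabinowitz \cite{R} and Chabrowski-Yang \cite{CY}. A related device is used for the nonlocal Whitham equation in \cite{AES}. The positivity of relativistic kernels is also well known \cite{CMS}, and splittings of a relativistic resolvent into a Schr\"odinger resolvent and a remainder occur in the linear analysis of \cite{DSS,U}. What is added here is that such a splitting gives \eqref{key}, and that \eqref{key} removes the cut-off for every $H^1$-subcritical power.
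\end{rem}

Section \ref{sec-2} contains the proof of Theorem \ref{linear}, and Section \ref{sec-3} that of Theorem \ref{existence}. In Section \ref{sec-4}, which is not needed for either, we identify the limit of our solutions as $c\to\infty$.

\section{Heat kernel representation for the pseudo-relativistic Schr\"odinger operator}\label{sec-2}

Throughout, $c\geq2$. The function $h:=P_c-1\geq0$ satisfies $h+h^2/c^2=|\xi|^2$, and hence
\begin{equation}\label{symbol}
(1+|\xi|^2)^{1/2}\leq P_c(\xi)\leq\min\{1+|\xi|^2,\ 1+c|\xi|\}.
\end{equation}
We deduce Theorem \ref{linear} from a formula that expresses $1/P_c$ as an average of Gaussians.

\begin{prop}[Representation of the inverse symbol]\label{representation}
We have
\begin{equation}\label{formula}
\frac{1}{P_c(\xi)}=\int_0^\infty k_c(t)e^{-t|\xi|^2}\,dt,\qquad k_c(t)=(1-2c^{-2})e^{-(1-c^{-2})t}+\rho_c(t),
\end{equation}
where $\rho_c>0$ and $\int_0^\infty\rho_c(t)\,dt=\frac1{c^2-1}$.
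\end{prop}

\begin{proof}[Proof of Theorem \ref{linear} assuming Proposition \ref{representation}]
Let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ be the heat kernel. By \eqref{formula}, $P_c(D)^{-1}$ is the convolution with $\int_0^\infty k_c(t)G_t\,dt$, a positive function whose integral is $\int_0^\infty k_c\,dt=1/P_c(0)=1$. Since $\|G_t\|_{L^1}=1$ and $\|G_t\|_{L^\infty}=(4\pi t)^{-n/2}$, H\"older's inequality gives
\[
\|G_t*f\|_{L^\infty}\leq(4\pi t)^{-\frac n{2q}}\|f\|_{L^q},\qquad\|G_t*f\|_{L^\infty}\leq\|f\|_{L^\infty}.
\]
Now $k_c(t)\leq e^{-t/2}+\rho_c(t)$. Integrating the first bound against $e^{-t/2}$ and the second against $\rho_c$, we obtain \eqref{key}.
\end{proof}

For the proposition, we need the subordination formula
\begin{equation}\label{subordination}
e^{-\tau\sqrt z}=\int_0^\infty\frac{\tau e^{-\tau^2/4t}}{\sqrt{4\pi t^3}}\,e^{-tz}\,dt\qquad(\tau,z>0).
\end{equation}
Up to a change of variable, this is the identity used to compute the Poisson kernel in \cite[Chapter I, \S1]{SW}.

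\begin{proof}[Proof of Proposition \ref{representation}]
Put $z=|\xi|^2+\frac{c^2}4$ and $b=\frac c2-\frac1c>0$, so that $P_c(\xi)=c(\sqrt z-b)$. By partial fractions,
\[
\frac1{P_c(\xi)}=\frac{2b}{c(z-b^2)}+\frac1{c(\sqrt z+b)}=\frac{1-2c^{-2}}{|\xi|^2+1-c^{-2}}+\frac1{c(\sqrt z+b)}.
\]
The first fraction accounts for the exponential term of $k_c$. By \eqref{subordination} and Tonelli's theorem, the second equals
\[
\frac1c\int_0^\infty e^{-b\tau}e^{-\tau\sqrt z}\,d\tau=\int_0^\infty\rho_c(t)e^{-t|\xi|^2}\,dt,
\]
where
\[
\rho_c(t):=\frac{e^{-c^2t/4}}{c\sqrt{4\pi t^3}}\int_0^\infty\tau e^{-b\tau-\tau^2/4t}\,d\tau>0.
\]
Setting $\xi=0$ gives $\int_0^\infty\rho_c\,dt=\frac1{c(c/2+b)}=\frac1{c^2-1}$.
\end{proof}

\section{Existence result}\label{sec-3}

In this section, $n\geq2$ and $1<p<\frac{n+2}{n-2}$. After rescaling in \S\ref{sec-scaling}, we fix all constants in \S\ref{sec-setup}, solve the truncated equation in \S\ref{sec-truncated}, and remove the cut-off in \S\ref{sec-removal}.

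\subsection{Reduction to the normalized equation}\label{sec-scaling}

We use the scaling of \cite{CHS}. Denote the speed of light in \eqref{main} temporarily by $\tilde c$, and define $c>0$ by $c^2=2m\tilde c^2/\mu$. Then
\[
\sqrt{\tilde c^2|\xi|^2+m^2\tilde c^4}-m\tilde c^2+\mu=\mu P_c\big(\xi/\sqrt{2m\mu}\big).
\]
Hence, if $u$ solves \eqref{reduced}, then $\mu^{\frac1{p-1}}u(\sqrt{2m\mu}\,x)$ solves \eqref{main}. It is therefore enough to solve \eqref{reduced} for $c^2\geq2\kappa_0$.

\subsection{Setup for minimization}\label{sec-setup}

The condition $p<\frac{n+2}{n-2}$ is equivalent to $\frac n2<\frac{p+1}{p-1}$. We can thus fix $q$ with
\[
\max\Big\{\frac n2,\frac{p+1}p\Big\}<q<\frac{p+1}{p-1},\qquad\text{and then}\qquad\theta:=p-\frac{p+1}q\in(0,1).
\]
Let $\varphi(x)=e^{-a|x|^2}$, where $a>0$ is determined by $\int_{\R^n}\varphi^{p+1}dx=p+1$. Define
\begin{equation}\label{constants}
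\begin{aligned}
\Lambda&:=\int_{\R^n}(|\nabla\varphi|^2+\varphi^2)\,dx,&\qquad B&:=(p+1)^{1/q}A_q\Lambda,\\
T&:=\max\big\{1,(2B)^{\frac1{1-\theta}}\big\},&\kappa_0&:=2+\Lambda T^{p-1}.
\end{aligned}
\end{equation}
None of these numbers depends on $c$. The truncated nonlinearity and its primitive are
\[
g(s):=\min\{s_+,T\}^p,\qquad F(s):=\int_0^sg(\tau)\,d\tau,
\]
where $s_+=\max\{s,0\}$. They satisfy
\begin{equation}\label{gF}
\tfrac1{p+1}\,g(s)^{\frac{p+1}p}\leq F(s)\leq sg(s)\qquad(s\in\R).
\end{equation}
Indeed, the left-hand side equals $F(\min\{s,T\})$, and both $F$ and $g$ are non-decreasing.

We equip $H_r^{1/2}$ with the inner product $\langle v,w\rangle_c:=\langle P_c(D)^{1/2}v,P_c(D)^{1/2}w\rangle_{L^2}$. For each fixed $c$, its norm $\|\cdot\|_c$ is equivalent to the usual one by \eqref{symbol}. The problem to be solved is
\begin{equation}\label{minimization}
\inf\big\{\|v\|_c^2:\ v\in H_r^{1/2},\ J(v)=1\big\},\qquad J(v):=\int_{\R^n}F(v)\,dx.
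\end{equation}

\subsection{Construction of a solution to the truncated equation}\label{sec-truncated}

Strauss's lemma \cite{S} states that the embedding $H_r^1\hookrightarrow L^\gamma$ is compact for $n\geq2$ and $2<\gamma<\frac{2n}{n-2}$. Its fractional version, due to Lions \cite{L}, follows at once.

\begin{lem}[Radial compactness]\label{compact}
The embedding $H_r^{1/2}\hookrightarrow L^\gamma$ is compact for $2<\gamma<\frac{2n}{n-1}$.
\end{lem}

\begin{proof}
The projection $\Pi_N$ onto the frequencies $|\xi|\leq N$ is bounded from $H_r^{1/2}$ to $H_r^1$, hence compact into $L^\gamma$. With $\sigma=\frac n2-\frac n\gamma<\frac12$, the Sobolev embedding $H^\sigma\hookrightarrow L^\gamma$ gives $\|v-\Pi_Nv\|_{L^\gamma}\leq CN^{\sigma-\frac12}\|v\|_{H^{1/2}}$. So the embedding is a norm limit of compact operators.
\end{proof}

\begin{prop}[Solution of the truncated equation]\label{truncated}
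For every $c\geq2$, the problem \eqref{minimization} has a minimizer $v$, and $\|v\|_c^2\leq\Lambda$. Moreover, $v$ is positive, belongs to $H_r^1$, and satisfies
\begin{equation}\label{EL}
v=\lambda P_c(D)^{-1}g(v)\quad\text{for some }0<\lambda\leq\Lambda.
\end{equation}
\end{prop}

\begin{proof}
Since $0<\varphi\leq1\leq T$, we have $J(\varphi)=1$. By \eqref{symbol}, the infimum is therefore at most $\|\varphi\|_c^2\leq\Lambda$. Fix $2<\gamma<\min\{p+1,\frac{2n}{n-1}\}$. The function $g$ is continuous and $0\leq g(s)\leq T^{p+1-\gamma}|s|^{\gamma-1}$, so $J$ is of class $C^1$ on $L^\gamma$. By Lemma \ref{compact}, a minimizing sequence has a subsequence that converges weakly in $H_r^{1/2}$ and strongly in $L^\gamma$. Its limit $v$ satisfies $J(v)=1$, and is a minimizer by weak lower semicontinuity of the norm.

By \eqref{gF}, $J'(v)v=\int vg(v)\,dx\geq J(v)=1$. Thus $J'(v)\neq0$, and there is a Lagrange multiplier $\lambda$ with
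\begin{equation}\label{weak}
\langle v,\eta\rangle_c=\lambda\int_{\R^n}g(v)\eta\,dx\qquad\text{for all }\eta\in H_r^{1/2}.
\end{equation}
Taking $\eta=v$ shows that $0<\lambda\leq\|v\|_c^2\leq\Lambda$. Next, $g(v)\in L_r^2$ because $g(s)\leq T^{p-1}|s|$, so $w:=\lambda P_c(D)^{-1}g(v)$ lies in $H_r^1$ by \eqref{symbol}. Equation \eqref{weak} says that $\langle v-w,\eta\rangle_c=0$ for all $\eta\in H_r^{1/2}$, whence $v=w$. Finally, $v>0$, since $g(v)$ is non-negative and not zero, and the kernel of $P_c(D)^{-1}$ is positive.
\end{proof}

\subsection{Construction of a solution to \eqref{reduced}}\label{sec-removal}

It remains to check that $v$ does not exceed the level $T$.

\begin{proof}[Proof of Theorem \ref{existence}]
Let $c^2\geq2\kappa_0$, so that $c\geq2$ and $c^2-1\geq2\Lambda T^{p-1}$. Take $v$ and $\lambda$ from Proposition \ref{truncated}. We have $0\leq g(v)\leq T^p$, so \eqref{gF} and $J(v)=1$ give
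\[
\|g(v)\|_{L^q}^q\leq T^{pq-(p+1)}\int_{\R^n}g(v)^{\frac{p+1}p}\,dx\leq(p+1)T^{q\theta}.
\]
Applying Theorem \ref{linear} to \eqref{EL} and using \eqref{constants}, we find
\[
\|v\|_{L^\infty}\leq BT^\theta+\frac{\Lambda T^p}{c^2-1}\leq\frac T2+\frac T2=T.
\]
Hence $g(v)=v^p$, and $P_c(D)v=\lambda v^p$ in $L^2$. The function $u_c:=\lambda^{\frac1{p-1}}v$ is then a positive solution of \eqref{reduced} in $H_r^1\cap L^\infty$. By \S\ref{sec-scaling}, this proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec-4}

Although the non-relativistic ground state did not enter the construction, it is the limit of our solutions. Here, and only here, we use Kwong's theorem \cite{Kw}: for $1<p<\frac{n+2}{n-2}$, the equation $-\Delta u+u=u^p$ has a unique positive radial classical solution $u_\infty$ that tends to zero at infinity.

\begin{prop}[Non-relativistic limit]
The solutions $u_c$ of \eqref{reduced} constructed in Section \ref{sec-3} converge to $u_\infty$ in $H^1\cap L^\infty$ as $c\to\infty$.
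\end{prop}

\begin{proof}
The bounds $\lambda\leq\Lambda$, $\|v\|_c^2\leq\Lambda$ and $0<v\leq T$ show that $\{u_c\}$ is bounded in $L^2\cap L^\infty$. It is then bounded in $H^1$, since $\|u_c\|_{H^1}\leq\|u_c^p\|_{L^2}$ by \eqref{symbol}. The kernel of $P_c(D)^{-1}$ is positive with integral one, so $\|u_c\|_{L^\infty}\leq\|u_c\|_{L^\infty}^p$, that is, $\|u_c\|_{L^\infty}\geq1$.

By Lemma \ref{compact} and interpolation, every sequence $c\to\infty$ has a subsequence along which $u_c\to u$ in $L^s$ for all $2<s<\infty$, with $0\leq u\in H_r^1\cap L^\infty$. In particular, $u_c^p\to u^p$ in $L^2\cap L^n$. Write
\[
u_c-(1-\Delta)^{-1}u^p=P_c(D)^{-1}(u_c^p-u^p)+\big(P_c(D)^{-1}-(1-\Delta)^{-1}\big)u^p.
\]
Both terms on the right tend to zero in $H^1$, by \eqref{symbol} and dominated convergence. They also tend to zero in $L^\infty$: the first by \eqref{key} with $q=n$, and the second because $k_c\to e^{-t}$ in $L^1(0,\infty)$. Thus $u=(1-\Delta)^{-1}u^p$, the convergence holds in $H^1\cap L^\infty$, and $\|u\|_{L^\infty}\geq1$. It follows that $u>0$. By elliptic regularity, $u$ is a uniformly continuous classical solution, and it tends to zero at infinity because $u\in L^2$. Hence $u=u_\infty$, whatever the subsequence.
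\end{proof}

The perturbation method gives two further properties that we do not reprove, namely uniqueness near $u_\infty$ and a rate of convergence \cite[Section 5]{CHS}. We have also made no attempt to optimize $\kappa_0$. For $p\geq\frac{n+1}{n-1}$, the non-existence theorem of \cite{CHS} shows that any admissible value exceeds $1$, and our argument does not determine the best one.

\end{document}
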